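\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\pow}{\mathcal{P}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On Solovay's coding theorem for $\omega_1$ without determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
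R.M.~Solovay used determinacy to show that every subset of $\omega_1$ is constructible from a real. We derive the projective case of this theorem from the hypothesis of the twelfth Delfino problem (projective uniformization, measurability, and the Baire property), which is known not to imply projective determinacy. We also show in $\mathrm{ZF}+\mathrm{DC}$ that if all sets of reals are Suslin and $\omega_1$ does not inject into the reals, then the full theorem holds and the club filter on $\omega_1$ is a normal measure.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to obtain R.M.~Solovay's theorems on subsets of $\omega_1$ from hypotheses that make no mention of games. We first recall these theorems and the hypotheses in question. Our base theory is $\mathrm{ZF}+\mathrm{DC}$. A \emph{real} is a subset of $\omega$, the set of reals coding wellorderings is $\WO$, and $|w|$ is the ordinal coded by $w \in \WO$. A set $X \subset \omega_1$ is \emph{$\bfPi^1_1$ in the codes} if $\{w \in \WO : |w| \in X\}$ is $\bfPi^1_1$. It is \emph{projective} if this set is projective, and similarly for subsets of $\omega_1 \times \R$. A \emph{choice set} for $R \subset \omega_1 \times \R$ is a set $Z \subset \WO \times \R$ such that $\{(|w|,y) : (w,y) \in Z\}$ is a subset of $R$ with the same domain as $R$.

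Solovay proved from the Axiom of Determinacy that every subset of $\omega_1$ is $\bfPi^1_1$ in the codes and constructible from a real, and that the club filter on $\omega_1$ is an ultrafilter (see Kanamori \cite[Section 28]{Kan}). Moschovakis's coding lemma \cite[Section 7D]{Mos} adds that every subset of $\omega_1 \times \R$ has a $\bfSigma^1_2$ choice set. The games used in the proofs are projective in the given set, so projective determinacy (PD) yields the same conclusions for projective sets.

W.H.~Woodin \cite{Woo} considered the following consequence of PD.
\begin{itemize}
 \item[($\Delta$)] Every projective set of reals is Lebesgue measurable and has the Baire property, and every projective binary relation on the reals has a projective uniformization.
\end{itemize}
He showed that $\Delta$ has large cardinal strength and asked whether it implies PD. This question became the twelfth Delfino problem. J.R.~Steel answered it negatively by forcing $\Delta$ from slightly less than infinitely many strong cardinals (see Doebler \cite{Doe}). Hauser and Schindler \cite{HauSch} and Schindler \cite[Theorem 9.1]{SchALI} showed that Steel's large cardinal hypothesis is optimal.

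The lower bounds come from core model theory and are statements about inner models. They leave open how much of the structure theory usually derived from PD follows from $\Delta$ itself. We settle this for the theory of subsets of $\omega_1$ described above:

\begin{theorem}\label{thm:projective}
 Assume $\Delta$. Then:
 \begin{enumerate}
  \item Every projective subset of $\omega_1$ is $\bfPi^1_1$ in the codes and belongs to $L[z]$ for some real~$z$.
  \item Every projective subset of $\omega_1$ contains a club or is disjoint from a club.
  \item Every projective subset of $\omega_1 \times \R$ has a $\bfSigma^1_2$ choice set.
 \end{enumerate}
\end{theorem}

Thus $\Delta$ collapses the projective hierarchy on $\omega_1$ to its first level, just as PD does.

\begin{remark}
 Neither half of $\Delta$ suffices for Theorem \ref{thm:projective}. In $L$, projective uniformization holds and there is a projective subset of $\omega_1$ that is stationary and costationary. After the Levy collapse of an inaccessible cardinal over $L$, all projective sets are measurable and have the Baire property, but the projective set $\{\alpha < \omega_1 : \operatorname{cf}^L(\alpha) = \omega\}$ is stationary and costationary.
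\end{remark}

Without the Axiom of Choice one can ask about arbitrary subsets of $\omega_1$. Our method applies to these if uniformization comes from tree representations. Recall that a set of reals is \emph{Suslin} if it is the projection $p[T]$ of a tree $T$ on $2 \times \gamma$ for some ordinal $\gamma$, where reals are identified with their characteristic functions.

\begin{theorem}\label{thm:suslin}
 Assume that every set of reals is Suslin and that there is no injection from $\omega_1$ into $\R$. Then conclusions (1)--(3) of Theorem \ref{thm:projective} hold with the word ``projective'' deleted, and the club filter on $\omega_1$ is a normal measure.
\end{theorem}

The hypothesis of Theorem \ref{thm:suslin} implies the version of $\Delta$ for all sets of reals. We have not been able to reach the conclusion from that version alone.

\begin{question}
 Suppose that every set of reals is Lebesgue measurable and has the Baire property, and that every binary relation on the reals can be uniformized. Is the club filter on $\omega_1$ an ultrafilter?
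\end{question}

We also do not know whether the hypothesis of Theorem \ref{thm:suslin} implies the Axiom of Determinacy. A related conjecture of Ikegami and Trang \cite{IkeTra} says that Suslin co-Suslin sets are determined if $\omega_1$ is supercompact.

Section \ref{sec:operators} sets up the models of ZFC in which most of the work takes place. Section \ref{sec:projective} contains the main argument and the proof of Theorem \ref{thm:projective}, and Section \ref{sec:suslin} adapts it to prove Theorem \ref{thm:suslin}. We use standard facts about forcing, stationary sets, and sharps, for which see Jech \cite{Jec}. No fine structure or covering lemma is needed.

\section{Operators and their models}\label{sec:operators}

Let $\Gamma$ be either the class of projective sets or the class of all sets of reals. A relation on the set $\HC$ of hereditarily countable sets is said to be \emph{in $\Gamma$} if its set of real codes is. In both cases, the relations in $\Gamma$ are closed under first-order definitions with parameters over $(\HC,\in)$. We write $\Omega$ for $\omega_1^V$, because the $\omega_1$ of several other models will appear. In this section and the next we assume the following.
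\begin{itemize}
 \item[(U)] Every binary relation on the reals in $\Gamma$ is uniformized by a function in $\Gamma$.
 \item[(B)] Every set of reals in $\Gamma$ has the Baire property.
 \item[(C)] No injection from $\Omega$ into $\R$ is in $\Gamma$.
\end{itemize}
Condition (B) extends as usual to subsets in $\Gamma$ of any Polish space coded in $\HC$.

If $\Delta$ holds, then the projective sets satisfy all three conditions. For (C) this follows from Raisonnier's proof \cite{Rai} of a theorem of Shelah: from an $\omega_1$-sequence of distinct reals it produces a nonmeasurable set that is projective in the sequence.

\begin{definition}
 An \emph{operator} is a function $C$ in $\Gamma$ that assigns to each $a \in \HC$ a sequence $C(a)$, of countable ordinal length, of subsets of the transitive closure $\tc(a)$. A transitive set $M \subset \HC$ is \emph{$C$-closed} if for every $a \in M$, every term of $C(a)$ belongs to $M$.

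 Given operators $C_1,\ldots,C_n$, let $L_\Omega[C_1,\ldots,C_n]$ be level $\Omega$ of the constructible hierarchy relative to the predicates
 \[ \{(a,i) : i \in \dom C_k(a)\} \quad\text{and}\quad \{(a,i,b) : b \in C_k(a)(i)\} \qquad (1 \le k \le n).\]
 We call it a \emph{$\Gamma$-model}, and say that it \emph{includes} $C_1,\ldots,C_n$.
\end{definition}

When an operator is described only on some arguments, its value elsewhere is the empty sequence. For example, a real $z$ may be regarded as the operator sending $\omega$ to the one-term sequence $(z)$.

\begin{lemma}\label{lem:models}
 Let $N$ be a $\Gamma$-model. Then $\pow(a) \cap N$ is countable for every $a \in \HC$, and $N$ satisfies $\mathrm{ZFC}$ in the language with its predicates. If $N$ includes $C$, then $C(a) \in N$ for all $a \in N$, and $C \restriction N$ is definable over $N$ in this language.
\end{lemma}

\begin{proof}
 The proper levels of $N$ are countable, and the sequence of levels is definable over $\HC$ from the operators. So the canonical wellordering of $N$ is in $\Gamma$ and has order type $\Omega$. If $\pow(a) \cap N$ were uncountable, this wellordering and an enumeration of $a$ would give a counterexample to (C). In particular $N$ satisfies the power set axiom. The other axioms hold by the usual argument, since $\Omega$ is regular by DC. The last assertion follows by applying separation and replacement to the predicates.
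\end{proof}

The next lemma uses the Baire property to close generic extensions under a given function. This way of obtaining generic absoluteness goes back to Woodin \cite{Woo}; see M\"uller and Schlicht \cite{MulSch} for related equivalences. By $\mathrm{ZFC}^-$ we mean ZFC without the power set axiom, formulated with collection.

\begin{lemma}\label{lem:star}
 For every function $f : \R \to \R$ in $\Gamma$ there is an operator $f^*$ with the following property. Let $M$ be an $f^*$-closed transitive model of $\mathrm{ZFC}^-$ that is contained in a $\Gamma$-model, let $\PP \in M$ be a poset, and let $p \in \PP$. Then there is an $M$-generic filter $G \subset \PP$ containing $p$ such that $M[G]$ is closed under $f$. Moreover $G$ can be required to meet any given countable family of dense sets.
\end{lemma}

Taking $\PP$ to be trivial, we see that $M$ itself is closed under $f$.

\begin{proof}
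 Let $\PP \in \HC$ be a poset. For $\tau \subset \PP \times \omega$ and a filter $G \subset \PP$, let $\tau_G$ be the set of $n$ such that $(q,n) \in \tau$ for some $q \in G$. Let $\mathcal{X}$ be the Polish space of weakly decreasing $\omega$-sequences from $\PP$, let $\mathcal{X}_q$ consist of the sequences beginning with $q$, and let $G(x)$ be the filter generated by $x \in \mathcal{X}$. Define
 \[ \tau^* = \{(q,n) : n \in f(\tau_{G(x)}) \text{ for comeager many } x \in \mathcal{X}_q\},\]
 and let $f^*$ send the triple $(\PP,\PP\times\omega,\tau)$ to $(\tau^*)$. Then $f^*$ is an operator.

 Fix $\tau$ and $n$, and let $B = \{x \in \mathcal{X} : n \in f(\tau_{G(x)})\}$. Deleting the first $k$ terms maps the basic open set determined by $(q_0,\ldots,q_k)$ homeomorphically onto $\mathcal{X}_{q_k}$ without changing $G(x)$. So $B$ is comeager in this basic open set if and only if $(q_k,n) \in \tau^*$. It follows that $\{q : (q,n) \in \tau^*\}$ is closed downward, and by (B) that $B$ differs from $\{x : n \in \tau^*_{G(x)}\}$ by a meager set. Hence
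 \[ f(\tau_{G(x)}) = \tau^*_{G(x)} \quad \text{for comeager many } x \in \mathcal{X}.\]

 Now let $M$, $\PP$, and $p$ be as in the statement. By Lemma \ref{lem:models}, $M$ contains only countably many subsets of $\PP$ and of $\PP \times \omega$. So for comeager many $x \in \mathcal{X}_p$, the filter $G = G(x)$ is $M$-generic, meets the given dense sets, and satisfies $f(\tau_G) = \tau^*_G$ for all $\tau \in M$. Every real in $M[G]$ is $\tau_G$ for some $\tau \in M$, and $\tau^* \in M$ for every such $\tau$.
\end{proof}

Finally we isolate the property of a subset of $\Omega$ that will allow us to code it by a real. It is a local relative of Woodin's axiom of strong condensation.

\begin{definition}
 Let $X \subset \Omega$. A set $u \subset \Omega$ is \emph{$X$-correct} if for all $\xi \in u$,
 \[ \xi \in X \iff \otp(u \cap \xi) \in X.\]
 We say that $X$ \emph{condenses in} a $\Gamma$-model $W$ if for every infinite $\lambda < \Omega$ we have $X \cap \lambda \in W$, and there is a function $F : \lambda^{<\omega} \to \lambda$ in $W$ such that every $F$-closed subset of $\lambda$ in $V$ is $X$-correct.
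\end{definition}

\section{Proof of Theorem \ref{thm:projective}}\label{sec:projective}

The proof rests on the following lemma, which says that closure under an operator passes to the transitive collapses of almost all elementary substructures.

\begin{lemma}\label{lem:main}
 For every operator $C$ there is an operator $C'$ such that the following holds in every $\Gamma$-model that includes $C$ and $C'$. If $\mu$ is an infinite cardinal and $\theta > \mu$ is regular, then for club many $H \in \pow_{\mu^+}(H_\theta)$, we have $H \prec H_\theta$ and the transitive collapse of $H$ is $C$-closed.
\end{lemma}

\begin{remark}
 To prove the lemma we will show that if its conclusion fails, then some forcing adds a real from which $C$ generates uncountably many reals. When $C$ is constructibility and some set has no sharp, such a real is traditionally obtained from Jensen's covering lemma; see Woodin \cite{Woo} and Shelah and Stanley \cite{SheSta}, and see Schindler \cite{SchCoding} for the core model. No covering lemma is available for an arbitrary operator, so we specialize a tree instead. Specializing functions were used for coding by Harrington and Shelah \cite{HarShe}. The treatment of a tree with $\aleph_1$ many cofinal branches is due to Baumgartner \cite{Bau}, and Viale and Weiss \cite{ViaWei} combined it with the approximation property to obtain guessing models.
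\end{remark}

We postpone the proof of Lemma \ref{lem:main} to the end of the section and first deduce the theorem. We apply the lemma twice. The first application, with $\mu = \omega$, is the only step that is specific to projective sets. It resembles the characterization of universally Baire sets by clubs of countable models due to Feng, Magidor, and Woodin \cite{FMW}.

\begin{lemma}\label{lem:condense}
 Every projective set $X \subset \Omega$ condenses in some $\Gamma$-model.
\end{lemma}

\begin{proof}
 Let $\varphi(w,z_0)$ be a projective formula with real parameter $z_0$ that defines the set of codes for elements of $X$. By (U), the subformulas of $\varphi$ have Skolem functions in $\Gamma$. Combining them with the constant $z_0$, we get $f : \R \to \R$ in $\Gamma$ such that every transitive model of $\mathrm{ZFC}^-$ closed under $f$ contains $z_0$ and evaluates $\varphi$ correctly. Let $\psi(\xi,z_0)$ say that $\Col(\omega,\omega+\xi)$ forces the existence of a code $w$ for $\xi$ with $\varphi(w,z_0)$. By Lemma \ref{lem:star}, every $f^*$-closed transitive model $M$ of $\mathrm{ZFC}^-$ contained in a $\Gamma$-model satisfies
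 \begin{equation}\label{eq:psi}
  \xi \in X \iff M \models \psi(\xi,z_0) \qquad \text{for all ordinals } \xi \in M.
 \end{equation}

 Let $C = f^*$, let $C'$ be given by Lemma \ref{lem:main}, and let $W = L_\Omega[C,C']$. Fix an infinite $\lambda < \Omega$. Then $X \cap \lambda \in W$ by \eqref{eq:psi}. In $W$, take a regular $\theta > \lambda$. For club many countable $H \prec H_\theta$, the equivalence \eqref{eq:psi} holds both for $H_\theta$ and for the transitive collapse of $H$. The collapse sends each ordinal $\xi \in H$ to $\otp(H \cap \xi)$, so $H \cap \lambda$ is $X$-correct. Hence there is a function $F : \lambda^{<\omega} \to \lambda$ in $W$ such that every $F$-closed subset of $\lambda$ that lies in $W$ and is countable there is $X$-correct.

 Now let $u \subset \lambda$ be any $F$-closed set in $V$, let $\xi \in u$, and let $\eta = \otp(u \cap \xi)$. The statement
 \begin{center}
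  ``some $F$-closed set $v \subset \lambda$ has $\xi \in v$ and $\otp(v \cap \xi) = \eta$''
 \end{center}
 is $\Sigma^1_1$ in any real coding $(\lambda,F,\xi,\eta)$. It is true, so it is forced over $W$ by $\Col(\omega,\lambda)$. In $W$, take a countable $H \prec H_\theta$ containing $\lambda$, $F$, $\xi$, and $\eta$, let $\pi : H \to M$ be its transitive collapse, and take an $M$-generic filter $g \subset \Col(\omega,\pi(\lambda))$. In $M[g]$ there is a $\pi(F)$-closed set $v$ with $\pi(\xi) \in v$ and $\otp(v \cap \pi(\xi)) = \pi(\eta)$. The sets $\pi^{-1}[v]$ and $H \cap \lambda$ are $F$-closed and countable in $W$, so both are $X$-correct. They give, respectively,
 \[ \xi \in X \iff \pi(\eta) \in X \qquad\text{and}\qquad \eta \in X \iff \pi(\eta) \in X.\]
 Thus $u$ is $X$-correct.
\end{proof}

The second application, with $\mu = 2^{\aleph_0}$, produces indiscernibles by Kunen's method of weakly amenable ultrafilters (see \cite[Sections 19 and 21]{Kan}).

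\begin{lemma}\label{lem:indisc}
 Let $W$ be a $\Gamma$-model and let $f : \R \to \R$ be in $\Gamma$. Then there are a $\Gamma$-model $N \supset W$ closed under $f$ and a limit ordinal $\alpha < \Omega$ with the following property. Every structure in $W$, in a recursive language, whose universe contains $\alpha$ as a subset has a set of order indiscernibles $I \subset \alpha$ that belongs to $N$ and is uncountable in $N$.
\end{lemma}

\begin{proof}
 Let $C(a)$ list $\pow(\tc(a)) \cap W$ in the canonical order of $W$. By Lemma \ref{lem:models}, $C$ is an operator. Let $N$ be a $\Gamma$-model including $C$, $C'$, $f^*$, and the operators that define $W$. Then $N$ is closed under $f$, and $W$ is a definable inner model of $N$. From now on we work in $N$.

 Let $\mu = 2^{\aleph_0}$, let
 \[ \mathcal{Z} = \{B \in W : B \subset [\beta]^{<\omega} \text{ for some } \beta < \mu^+\},\]
 and take a regular $\theta > \mu^+$ with $\mathcal{Z} \in H_\theta$. Since $\mu^{\aleph_0} = \mu$, stationarily many sets in $\pow_{\mu^+}(H_\theta)$ are closed under $\omega$-sequences. So Lemma \ref{lem:main} gives $H \prec H_\theta$ of size $\mu$, closed under $\omega$-sequences, such that $(\mu+1) \cup \{\mathcal{Z}\} \subset H$ and the transitive collapse $M$ of $H$ is $C$-closed. Let $j : M \to H_\theta$ invert the collapse. Its critical point is $\alpha = H \cap \mu^+$, which has uncountable cofinality, and $j(\alpha) = \mu^+$. Every subset of $\alpha$ or of $[\alpha]^{<\omega}$ that lies in $W$ belongs to $M$.

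 For $B \subset [\alpha]^{<\omega}$ in $W$, define
 \[ B' = \{s \in [\alpha]^{<\omega} : s \cup \{\alpha\} \in j(B)\}.\]
 We check that $B' \in W$. For each $\beta < \alpha$ the set $B \cap [\beta]^{<\omega}$ lies in $\mathcal{Z}$ and is fixed by $j$, so it lies in $j^{-1}(\mathcal{Z})$. By elementarity $j(B) \cap [\beta]^{<\omega} \in \mathcal{Z}$ for all $\beta < \mu^+$. The case $\beta = \alpha+1$ gives $B' \in W$.

 Let $\mathcal{U} = \{A \in \pow(\alpha) \cap W : \alpha \in j(A)\}$. We show by induction on $n$ that for every $B \subset [\alpha]^{<\omega}$ in $W$ there is $A \in \mathcal{U}$ such that $[A]^n$ is contained in $B$ or disjoint from $B$. The case $n = 0$ is trivial. For the step from $n$ to $n+1$, take $A_0 \in \mathcal{U}$ that works for $B'$ and $n$, and let
 \[ A_1 = \{\beta < \alpha : \text{for all } s \in [\beta]^n,\ s \cup \{\beta\} \in B \iff s \in B'\}.\]
 Then $A_1 \in W$, and $\alpha \in j(A_1)$ because $j(B') \cap [\alpha]^{<\omega} = B'$. The set $A_0 \cap A_1 \in \mathcal{U}$ works for $B$ and $n+1$.

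 Given a structure as in the statement, choose for each formula a set in $\mathcal{U}$ on whose increasing tuples the formula has a constant truth value. This countable sequence of sets belongs to $M$, so its intersection $I$ satisfies $\alpha \in j(I)$. Hence $I$ is unbounded in $\alpha$, and therefore uncountable.
\end{proof}

Condensation and indiscernibles combine as follows.

\begin{lemma}\label{lem:conclusions}
 Every real has a sharp. If every subset of $\Omega$ in $\Gamma$ condenses in some $\Gamma$-model, then conclusions (1)--(3) of Theorem \ref{thm:projective} hold for all sets in $\Gamma$.
\end{lemma}

\begin{proof}
 Given a real $z$, apply Lemma \ref{lem:indisc} to $W = L_\Omega[z]$ and the structure $(L_\alpha[z],\in,z)$. Then $z^\sharp$ exists in $N$. Since $N$ contains every countable ordinal, the models that this sharp generates from countable wellorderings are all wellfounded, so it is the true $z^\sharp$.

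 For (1), let $X \subset \Omega$ be in $\Gamma$ and condense in $W$. Consider linearly ordered structures with one unary predicate and one $n$-ary function for each $n < \omega$. A \emph{blueprint} is the quantifier-free type of an infinite increasing sequence of order indiscernibles in such a structure, coded as a real. For a blueprint $z$ and an ordinal $\eta$, let $\mathfrak{B}(z,\eta)$ be the term structure generated by an $\eta$-sequence of indiscernibles of type $z$. Call $\eta < \Omega$ \emph{good for $z$} if the reduct of $\mathfrak{B}(z,\eta)$ to the order and the predicate is isomorphic to $(\gamma,<,X \cap \gamma)$ for some ordinal $\gamma$. By (U) there is $f$ in $\Gamma$ such that $f(z)$ codes an ordinal that is not good for $z$, whenever $z$ is a blueprint and there is such an ordinal.

 Apply Lemma \ref{lem:indisc} to $W$ and $f$, obtaining $N$ and $\alpha$. Let $F \in W$ witness condensation at $\alpha$. Let $I \in N$ be a set of indiscernibles for
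 \[ (\alpha, <, X \cap \alpha, (F \restriction \alpha^n)_{n<\omega})\]
 that is uncountable in $N$, and let $z \in N$ be its blueprint. If $\eta$ is countable in $N$, then $\mathfrak{B}(z,\eta)$ is isomorphic to the substructure generated by the first $\eta$ elements of $I$. This substructure is $F$-closed and hence $X$-correct, so $\eta$ is good for $z$. Since $f(z) \in N$, it follows that \emph{every} $\eta < \Omega$ is good for $z$. Thus for all $\xi < \Omega$,
 \[ \xi \in X \iff \text{the element of $\mathfrak{B}(z,\xi+1)$ in position $\xi$ satisfies the predicate}.\]
 This defines $X$ in $L[z]$. It also shows that the set of codes for elements of $X$ is $\Pi^1_1(z)$, because the right-hand side says that every isomorphism of $\xi+1$ onto an initial segment of $\mathfrak{B}(z,\xi+1)$ sends $\xi$ into the predicate.

 Conclusion (2) follows, since a subset of $\Omega$ in $L[z]$ contains or avoids a tail of the club of countable Silver indiscernibles for $z$.

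 For (3), let $R \subset \Omega \times \R$ be in $\Gamma$. By (1) its domain is $\bfPi^1_1$ in the codes, so we may assume that the domain is $\Omega$. By countable choice we need only consider infinite ordinals $\xi$. Take $f$ in $\Gamma$ with $R(|w|,f(w))$ for all $w \in \WO$. Each surjection $g \in \xi^\omega$ determines a code $w_g$ for $\xi$. Let
 \[ \sigma_\xi = \{(s,n) \in \xi^{<\omega} \times \omega : n \in f(w_g) \text{ for comeager many } g \supset s\},\]
 and for $g \in \xi^\omega$ let $y_g$ be the set of $n$ such that $(g \restriction k,n) \in \sigma_\xi$ for some $k$. By (B) we have $y_g = f(w_g)$, and so $R(\xi,y_g)$, for comeager many $g$. By (U) there is $h$ in $\Gamma$ such that whenever $|w| = \xi$, the pair $(w,h(w))$ codes an $\omega$-sequence of dense open subsets of $\xi^\omega$ on whose intersection $R(\xi,y_g)$ holds.

 Let $W$ be a $\Gamma$-model including $h^*$ and the operator that sends $\xi^{<\omega} \times \omega$ to $(\sigma_\xi)$. Suppose that $g$ is $\Col(\omega,\xi)$-generic over $W$. By Lemma \ref{lem:star} there is $g'$ that is $\Col(\omega,\xi)$-generic over $W[g]$ and such that $W[g']$ is closed under $h$. Then $W[g']$ contains a sequence of dense open sets as above, and $g$ is generic over $W[g']$, so $R(\xi,y_g)$ holds. Therefore
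 \[ Z = \{(w,y_g) : w \in \WO,\ |w| \ge \omega, \text{ and $g$ is $\Col(\omega,|w|)$-generic over $W$}\}\]
 is a choice set for the restriction of $R$ to infinite ordinals.

 To compute the complexity of $Z$, let $\mathcal{D}_\xi$ list the dense subsets of $\Col(\omega,\xi)$ in $W$ in their canonical order. Using G\"odel pairing, code all the sets $\sigma_\xi$, the sequences $\mathcal{D}_\xi$, and their lengths by one set $Y \subset \Omega$ in $\Gamma$. By (1), both $Y$ and $\Omega \setminus Y$ are $\bfPi^1_1$ in the codes, so the reals that code structures of the form $(\gamma,<,Y \cap \gamma)$ form a $\bfPi^1_1$ set. Membership of $(w,y)$ in $Z$ is witnessed by such a real together with a code for $g$, where $\gamma$ is closed under pairing and large enough that $Y \cap \gamma$ records the length of $\mathcal{D}_{|w|}$. Hence $Z$ is $\bfSigma^1_2$.
\end{proof}

Lemmas \ref{lem:condense} and \ref{lem:conclusions}, with $\Gamma$ the class of projective sets, give Theorem \ref{thm:projective}. We turn to the postponed proof.

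\begin{proof}[Proof of Lemma \ref{lem:main}]
 For each real $z$, the $\Gamma$-model $L_\Omega[C,z]$ has countably many reals. By (U) there is $f$ in $\Gamma$ such that $f(z)$ codes an enumeration of them. Let $C' = f^*$.

 Let $N$ be a $\Gamma$-model including $C$ and $C'$, and suppose that the conclusion fails in $N$ for $\mu$ and $\theta$. We will describe a finite iteration $\PP \in N$ such that every $N$-generic filter $G \subset \PP$ in $V$ has the following property.
 \begin{itemize}
  \item[($\ast$)] There are a real $z \in N[G]$ and a set of reals in $N[G]$ that is uncountable in $N[G]$ and is contained in $L_\Omega[C,z]$.
 \end{itemize}
 By Lemma \ref{lem:star} we may choose $G$ so that $N[G]$ is closed under $f$. Then $f(z) \in N[G]$, which contradicts ($\ast$).

 We begin in $N$. There is a stationary set $S$ of models $H \prec H_\theta$ of size $\mu$ whose transitive collapse $M_H$ is not $C$-closed. Let $\pi_H : H \to M_H$ be the collapse map. By pressing down, we may assume that there is a fixed $a$ such that for all $H \in S$, we have $a \in H$ and some term of $C(\pi_H(a))$ is missing from $M_H$. Let $A = \tc(a)$. The first missing term has the form $\pi_H[D_H]$ for some $D_H \subset A \cap H$. Because it is missing,
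 \begin{equation}\label{eq:missing}
  D_H \ne B \cap A \cap H \qquad \text{for all } B \in H.
 \end{equation}
 The map $H \mapsto D_H$ belongs to $N$. Let $\nu = (\mu^+)^N$.

 Let $N_1$ be the extension of $N$ obtained by forcing with $\Col(\omega,\mu)$ and then with $\Col(\omega_1,H_\theta^N)$. Then $\nu = \omega_1^{N_1}$. The set $S$ remains stationary, because the first step is $\mu^+$-c.c.\ and the second is countably closed. A nontrivial forcing of size $\mu$ followed by a $\mathord{\le}\mu$-closed forcing has the $\mu^+$-approximation property (Hamkins \cite[Lemma 13]{Ham}). So if $B \subset A$ is in $N_1$, and $B \cap x \in N$ for every $x \in N$ of size at most $\mu$ in $N$, then $B \in N$.

 In $N_1$, fix a bijection $e : \nu \to H_\theta^N$. The set $S_1$ of limit ordinals $\xi < \nu$ with $e[\xi] \in S$ is stationary. For $\gamma < \nu$ and $\xi \in S_1$, define $b_\gamma : \nu \to 2$ and $d_\xi : \xi \to 2$ by
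 \[ b_\gamma(\beta) = 1 \iff e(\beta) \in e(\gamma) \cap A, \qquad d_\xi(\beta) = 1 \iff e(\beta) \in D_{e[\xi]}.\]
 Let $T = \{b_\gamma \restriction \eta : \gamma,\eta < \nu\}$, and for $t \in T$ let $m(t)$ be the least $\gamma$ with $t \subset b_\gamma$. The function $m$ is nondecreasing along chains. Each $D_H$ belongs to $H_\theta^N$, so $d_\xi \in T$, and \eqref{eq:missing} says that
 \begin{equation}\label{eq:index}
  m(d_\xi) \ge \xi \qquad \text{for all } \xi \in S_1.
 \end{equation}

 \begin{claim}\label{claim:special}
  In a c.c.c.\ extension $N_2$ of $N_1$ there is a function $h : \nu \to \omega$ that is injective on $\{m(s) : s \in T \text{ and } s \subset t\}$ for every $t \in T$.
 \end{claim}

 \begin{proof}
  First we show that every cofinal branch $b$ of $T$ in $N_1$ is some $b_\gamma$. Let $B = \{e(\beta) : b(\beta) = 1\}$. If $x \in N$ has size at most $\mu$ in $N$, then $x \cap A \subset e[\eta]$ for some $\eta < \nu$. Taking $\gamma$ with $b \restriction \eta \subset b_\gamma$, we get $B \cap x = e(\gamma) \cap A \cap x \in N$. By the approximation property $B \in N$. So $B$ is in the range of $e$, as required.

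  Let $T'$ be the set of $t \in T$ such that $m(s) < m(t)$ for every proper initial segment $s$ of $t$. Two nodes with the same value of $m$ are comparable, so $m$ is injective on $T'$. The tree $(T',\subset)$ has no uncountable chain in $N_1$: the union of such a chain would be some $b_\gamma$, and then $m$ would be at most $\gamma$ on the chain.

  By Baumgartner, Malitz, and Reinhardt \cite{BMR}, for any tree without uncountable chains there is a c.c.c.\ poset that adds a function from the tree to $\omega$ which is injective on chains. Add such a function $h_0 : T' \to \omega$. Put $h(m(t)) = h_0(t)$ for $t \in T'$, and let $h$ be zero elsewhere. This works because every $s \in T$ has an initial segment in $T'$ with the same value of $m$.
 \end{proof}

 The set $S_1$ is still stationary in $N_2$. There, fix injections $k_\gamma : \gamma \to \omega$ for $\gamma < \nu$. Let $\mathfrak{A}$ be the relational structure with universe $\nu$ whose relations are
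 \[ \beta < \gamma, \qquad e(\beta) \in e(\gamma), \qquad e(\beta) = a, \qquad h(\beta) = n, \qquad k_\gamma(\beta) = n.\]
 Let $\xi \in S_1$ and $H = e[\xi]$. By collapsing the second relation of $\mathfrak{A} \restriction \xi$ we recover $M_H$, the map $\pi_H \circ (e \restriction \xi)$, and the set $\pi_H(a)$. These give the sequence $(b_\gamma \restriction \xi : \gamma < \xi)$. They also give $d_\xi$, once we apply $C$ to $\pi_H(a)$ and take the first term outside $M_H$. This procedure does not depend on $\xi$, and any $\Gamma$-model that includes $C$ and contains $\mathfrak{A} \restriction \xi$ carries it out correctly.

 \begin{claim}\label{claim:reals}
  In $N_2$ there are a stationary set $S_2 \subset S_1$ and pairwise distinct reals $r_\xi$ for $\xi \in S_2$, such that $r_\xi$ is obtained from $\mathfrak{A} \restriction \xi$ and $d_\xi$ by an absolute definition that does not depend on $\xi$.
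 \end{claim}

 \begin{proof}
  Intersecting $S_1$ with a club, we may assume that every $\xi \in S_1$ has two closure properties:
  \begin{itemize}
   \item[(i)] $m(d_\zeta) < \xi$ for all $\zeta \in S_1 \cap \xi$.
   \item[(ii)] For every $\gamma < \xi$ there is $\eta < \xi$ such that any two distinct members of $\{b_\beta : \beta < \gamma\}$ differ below $\eta$.
  \end{itemize}

  Suppose first that for stationarily many $\xi \in S_1$ there is $\eta < \xi$ with $m(d_\xi \restriction \eta) \ge \xi$. By Fodor's lemma the least such $\eta$ is constant on a stationary set $S_2$. For $\zeta < \xi$ in $S_2$, property (i) gives
  \[ m(d_\zeta \restriction \eta) \le m(d_\zeta) < \xi \le m(d_\xi \restriction \eta),\]
  so $d_\zeta \restriction \eta \ne d_\xi \restriction \eta$. We may therefore take $r_\xi = \{k_\eta(\beta) : \beta < \eta \text{ and } d_\xi(\beta) = 1\}$.

  Otherwise there is a stationary set $S_2 \subset S_1$ such that for all $\xi \in S_2$, the set
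  \[ J_\xi = \{m(d_\xi \restriction \eta) : \eta < \xi\}\]
  is contained in $\xi$. Then $J_\xi$ can be computed from $d_\xi$ and $(b_\gamma \restriction \xi : \gamma < \xi)$.

  We check that $J_\xi$ is cofinal in $\xi$. Suppose that $J_\xi \subset \gamma$ for some $\gamma < \xi$, and take $\eta$ as in (ii). For $\eta \le \eta' < \xi$, the branches $b_{m(d_\xi \restriction \eta')}$ all agree below $\eta$, so they are all equal. As $\xi$ is a limit ordinal, this branch contains $d_\xi$. So $m(d_\xi) < \gamma$, contrary to \eqref{eq:index}.

  By Claim \ref{claim:special}, $h$ is injective on $J_\xi$. We therefore get an injection from $\xi$ into $\omega \times \omega$ by sending $\beta$ to $(h(\gamma),k_\gamma(\beta))$, where $\gamma$ is the least element of $J_\xi$ above $\beta$. Let $r_\xi \in \WO$ code the induced wellordering of its range. Then $|r_\xi| = \xi$, so these reals are distinct.
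 \end{proof}

 Next, force over $N_2$ with countable closed subsets of $S_2$ to add a club $E \subset S_2$. This preserves $\nu$ (Baumgartner, Harrington, and Kleinberg \cite{BHK}). For $\xi \in E$, let $\xi'$ be the next element of $E$ and choose a real $y_\xi$ coding $\mathfrak{A} \restriction \xi'$.

 The last step is almost disjoint coding (Jensen and Solovay \cite{JenSol}). Fix a recursive assignment of pairwise almost disjoint infinite sets $s(r,n) \subset \omega$ to the pairs $(r,n) \in \R \times \omega$. Since the reals $r_\xi$ are distinct, there is a c.c.c.\ poset adding a real $z_0$ such that for all $\xi \in E$ and $n < \omega$,
 \[ n \in y_\xi \iff z_0 \cap s(r_\xi,n) \text{ is finite}.\]
 Let $\PP \in N$ be the iteration of all the posets described, and let $N[G]$ be the final extension. Then $\nu = \omega_1^{N[G]}$. Let $z \in N[G]$ be a real coding both $z_0$ and $\mathfrak{A} \restriction \min E$.

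 The model $L_\Omega[C,z]$ can now rebuild the sequence $(\mathfrak{A} \restriction \xi : \xi \in E)$ by a recursion of length $\nu < \Omega$. The first structure is coded by $z$. From $\mathfrak{A} \restriction \xi$ it obtains $d_\xi$ using $C$, then $r_\xi$ by Claim \ref{claim:reals}, then $y_\xi$ using $z_0$, and so $\mathfrak{A} \restriction \xi'$. At limit stages it takes unions, which is correct because $E$ is closed. Hence $\{r_\xi : \xi \in E\} \subset L_\Omega[C,z]$. This set belongs to $N[G]$ and is uncountable there, so ($\ast$) holds.
\end{proof}

\section{Proof of Theorem \ref{thm:suslin}}\label{sec:suslin}

Assume that every set of reals is Suslin and that $\Omega$ does not inject into $\R$. Let $\Gamma$ be the class of all sets of reals. Then (C) holds by hypothesis. It follows that every inner model of ZFC has only countably many subsets of each countable ordinal, so generic filters for its posets of size less than $\Omega$ exist in $V$.

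Condition (U) is obtained by choosing leftmost branches. For (B), let $T$ be a tree. Comeager many reals $c$ are Cohen generic over $L[T]$. For such $c$, the absoluteness of wellfoundedness shows that $c \in p[T]$ if and only if some initial segment of $c$ forces this over $L[T]$. So $p[T]$ has the Baire property.

The results of Sections \ref{sec:operators} and \ref{sec:projective} therefore apply to $\Gamma$. To use Lemma \ref{lem:conclusions} we need a substitute for Lemma \ref{lem:condense}, and the trees provide one directly.

\begin{lemma}\label{lem:suslin-condense}
 Every set $X \subset \Omega$ condenses in some $\Gamma$-model.
\end{lemma}

\begin{proof}
 Take trees $T_0$ and $T_1$ that project to the sets of codes for elements of $\Omega \setminus X$ and of $X$ respectively. Let $\mathcal{H}$ be $H_\theta$ as computed in $L[T_0,T_1]$, for a sufficiently large $\theta$ that is regular there. Equip it with the two trees as constants and with the canonical wellordering.

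 Let $\lambda < \Omega$ be infinite. By combining the countably many Skolem terms of $\mathcal{H}$, we obtain a function $F_\lambda : \lambda^{<\omega} \to \lambda$ such that for every $F_\lambda$-closed set $u \subset \lambda$ in $V$, the Skolem hull $H$ of $u$ in $\mathcal{H}$ satisfies $H \cap \lambda = u$. The definition of $F_\lambda$ is uniform in $\lambda$.

 Fix such $u$ and $H$, and let $\pi : H \to M$ be the transitive collapse. Let $\xi \in u$, and let $i = 1$ if $\xi \in X$ and $i = 0$ otherwise. Every code for $\xi$ lies in $p[T_i]$. Since generic filters exist in $V$ and wellfoundedness is absolute, $\mathcal{H}$ satisfies that $\Col(\omega,\omega+\xi)$ forces some code for $\xi$ to lie in $p[T_i]$. Taking a generic filter over the countable model $M$, we get a code for $\pi(\xi) = \otp(u \cap \xi)$ that lies in $p[\pi(T_i)]$. The map $\pi^{-1}$ carries branches of $\pi(T_i)$ to branches of $T_i$ with the same first coordinate, so this code lies in $p[T_i]$. Thus $u$ is $X$-correct.

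 Hence $X$ condenses in any $\Gamma$-model that includes the operator sending $\lambda$ to $(X \cap \lambda)$ and the operator sending $\lambda^{<\omega} \times \lambda$ to $(F_\lambda)$.
\end{proof}

By Lemmas \ref{lem:conclusions} and \ref{lem:suslin-condense}, conclusions (1)--(3) hold for arbitrary sets. In particular the club filter on $\omega_1$ is an ultrafilter, and it is countably complete by DC. For normality, let $h$ be a regressive function on $\omega_1$. By (1) it belongs to $L[z]$ for some real $z$, and $z^\sharp$ exists. So $h$ is definable in $L[z]$ from $z$ and finitely many Silver indiscernibles. By remarkability it is constant on a tail of the countable Silver indiscernibles, which is a club. This proves Theorem \ref{thm:suslin}.

\end{document}
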